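\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Kb}{\mathbb K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\ot}{\otimes}
\newcommand{\wg}{\wedge}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\acl}{\mathbin{\blacktriangleright\hspace{-4pt}\vartriangleleft}}
\newcommand{\ps}[1]{_{(#1)}}
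\newcommand{\ns}[1]{_{\langle#1\rangle}}
\newcommand{\pr}[1]{^{\{#1\}}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\dCE}{d_{\rm CE}}
\newcommand{\nin}{\medskip\noindent}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A van Est isomorphism in every degree\\ for Lie-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Hopf cyclic cohomology of a Lie-Hopf algebra $\Fc\acl U(\Fg_1)$ is computed in every degree. We prove that its cyclic complex is quasi-isomorphic, compatibly with the periodicity operator, to a truncated relative Koszul complex of the ambient Lie algebra. No finiteness is asked of $\Fg_1$ or $\Fc$, and the Levi subgroup need not be compatible with $\Fg_1$. The coefficients are the stable anti-Yetter-Drinfeld (SAYD) modules on which the characters of $\Spec\Fc$ act locally finitely. They include the modules in the periodic theorem of Rangipour and S\"utl\"u, all finite dimensional modules, and all SAYD modules over the Connes-Moscovici Hopf algebras. In general the Koszul complex must be cut down to the fixed part of a semisimple element, and an example shows that this cannot be avoided. As an illustration we find all cyclic cohomology groups of the Schwarzian Hopf algebra with coefficients in its four dimensional SAYD module.
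\end{abstract}

\section{Introduction}

Hopf cyclic cohomology came with a van Est theorem from the start. Connes and Moscovici \cite{CM} identified the periodic cohomology of their Hopf algebra $\Hc_n$ with the Gelfand-Fuks cohomology of formal vector fields. The theory later acquired coefficients, the stable anti-Yetter-Drinfeld (SAYD) modules \cite{HKRS1,HKRS2,JS}. The periodic groups are only its limit. The groups $HC^n$ tell in which degrees a periodic class can be represented, and they contain classes that vanish in the limit.

\nin A Lie-Hopf algebra is a bicrossed product $\Hc=\Fc\acl U(\Fg_1)$ with $\Fc$ commutative. Building on the bicomplexes of Moscovici and Rangipour \cite{MR1,MR2}, Rangipour and S\"utl\"u \cite{RS1} proved a van Est theorem for such Hopf algebras by a map of bicomplexes. Their coefficients are the induced ones, for which the action of $\Fc$ and the coaction of $U(\Fg_1)$ are trivial. In \cite{RS2} they introduced SAYD modules over Lie algebras and the perturbed Koszul complex, and treated the case $\Fc=\Cb$.

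\nin Let us recall the main theorem of \cite{RS3}, Theorem 4.6 there. Let $(\Fg_1,\Fg_2)$ be a matched pair of finite dimensional Lie algebras. Let $\Fh$ be a Levi subalgebra of $\Fg_2$ which is $\Fg_1$-invariant and acts on $\Fg_1$ by derivations. Let $V$ be a unimodular SAYD module over $\Fg_1\bowtie\Fg_2$ with locally finite action and locally conilpotent coaction, and assume that its twist ${}^\sigma V_\delta$ is stable. Then
\begin{equation}\label{old}
HP(R(\Fg_2)\acl U(\Fg_1),{}^\sigma V_\delta)\cong\widetilde{HP}(\Fg_1\bowtie\Fg_2,\Fh,V).
\end{equation}
The argument compares the first pages of two spectral sequences of periodic complexes. It gives no comparison of the complexes themselves, and it does not determine the groups $HC^n$. The later van Est theorems of \cite{RS4,RSY,Y} concern modular pairs in involution or induced coefficients.

\nin In this paper we compute the whole cyclic complex. In the setting above, let $F^p$ be the Hochschild-Serre filtration defined by $\Fg_2$ on the relative Chevalley-Eilenberg complex, and let $\ell=\dim\Fg_1$. We prove in Corollary \ref{cor-rep} that for every $n$
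\begin{equation}\label{new}
HC^n(R(\Fg_2)\acl U(\Fg_1),{}^\sigma V_\delta)\cong
H^n\Big(\bigoplus_{p\in\Zb}F^pC^{\bullet-\ell+2p}(\Fg_1\bowtie\Fg_2,\Fh,V),\ \dCE+\dK\Big).
\end{equation}
Here $\Fh$ is any Levi subalgebra, only $\Fg_2$ has to act locally finitely, and the stability of ${}^\sigma V_\delta$ is a conclusion. The limit $n\to\infty$ is \eqref{old}, with the parity shifted by $\ell$.

\nin Our main result, Theorem \ref{main}, is more general. It applies to every Lie-Hopf algebra, including those with $\dim\Fg_1=\infty$, and it uses no modular pair in involution. The coefficients are the SAYD modules of \emph{discrete spectrum}, meaning that the characters of the group $G=\Spec\Fc$ act locally finitely on them. If $G$ is unipotent, as it is for $\Hc_n$, this is no restriction. Such a module has a monodromy $g$ with a Jordan decomposition $g=g_se^\theta$. The logarithm $\theta$ gives the Koszul differential, and $g_s$ cuts out a fixed subcomplex. The theorem identifies the cyclic complex of $\Hc$ with a truncation of this subcomplex, and hence computes the Hochschild, cyclic and periodic groups together.

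\nin One might hope that the full relative complex, with a suitable Koszul term, would serve for all coefficients. Subsection \ref{ss-counter} shows that this is false. For modules whose spectrum is not discrete we do not obtain a single complex. For matched pairs of algebraic groups we reduce them to the main theorem by spectral sequences (Proposition \ref{cousin}).

\nin Several ideas in the proof come from elsewhere. Yetter-Drinfeld modules over a bicrossed product are described through the total group in \cite{BGM} for finite groups, and through the total Lie algebra in \cite{RS3}. For $\dim\Fg_1=\infty$ our differential is of the semi-infinite type of \cite{F,FF}. Fixed loci of semisimple elements play a similar role in equivariant cyclic homology \cite{BG,C}, and we handle them by the Euler operator argument familiar from Kashiwara's lemma. The two complexes are compared by the higher homotopies of Shamash and Eisenbud \cite{Sha,E}, on a resolution by modules that are not stable. Complexes with a homotopy for the failure of stability were introduced as coefficients by Shapiro \cite{Shp}.

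\nin To illustrate the result we return to the four dimensional SAYD module over the Schwarzian Hopf algebra, whose periodic cohomology is found in \cite{RS3}. Its cyclic cohomology groups have dimensions
\[
\dim HC^n=1,\ 2,\ 3,\ 1,\ 1,\ 1,\dots\qquad(n=0,1,2,\dots),
\]
and the two periodic classes are represented in \cite{RS3} in the least possible degrees.

\tableofcontents

\section{Lie-Hopf algebras and the monodromy of their SAYD modules}

In this section we attach a group to a Lie-Hopf algebra and use it to describe the anti-Yetter-Drinfeld (AYD) modules. We then construct the logarithm of the monodromy and express stability through it. The ground field is $\Cb$, the letter $R$ denotes a commutative algebra, and brackets of operators are graded commutators.

\subsection{The group of a Lie-Hopf algebra}

Let $\Fg_1$ be any Lie algebra, $\Uc=U(\Fg_1)$, and $\Fc$ a commutative $\Fg_1$-Hopf algebra \cite{RS1}. Equivalently, $(\Fc,\Uc)$ is a matched pair of Hopf algebras, with action $u\rt f$ and coaction $u\mapsto u\pr0\ot u\pr1$. In $\Hc=\Fc\acl\Uc$ we have
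\[
uf=(u\ps1\rt f)u\ps2,\qquad \Delta(fu)=f\ps1u\ps1\pr0\ot f\ps2u\ps1\pr1u\ps2 .
\]
For $X\in\Fg_1$ this gives $\Delta X=1\ot X+X\pr0\ot X\pr1$ and $S(X)=-X\pr0S(X\pr1)$. Hence
\begin{equation}\label{kappa}
S^2(X)=X+\kappa_X,\qquad
\kappa_X=X\pr2\big(X\pr0\rt S(X\pr1)\big)=-S(X\pr1)\big(X\pr0\rt X\pr2\big)\in\Fc .
\end{equation}

\nin Let $G(R)$ be the group of algebra maps $\Fc\to R$. Let $G_1(R)=\exp(\Nil(R)\ot\Fg_1)$ be the group of group-like elements of $R\ot\Uc$. By the matched pair axioms, the formulas
\[
\psi\rt x=x\pr0\psi(x\pr1),\qquad(\psi\lt x)(f)=\psi(x\rt f)
\]
make them a matched pair of groups. We obtain a group $A(R)=G_1(R)G(R)$ in which $\psi x=(\psi\rt x)(\psi\lt x)$. The factorization of $a\in A(R)$ is written $a=x(a)y(a)$.

\nin Put $\Fg^\vee=\ker\ve/(\ker\ve)^2$, where $\ve$ is the counit of $\Fc$. Its dual $\Fg$ is the Lie algebra of $G$. The Lie algebra of $A$ is $\Fa=\Fg_1\bowtie\Fg$, with $R$-points $\Fa(R)=(R\ot\Fg_1)\oplus\Hom(\Fg^\vee,R)$. For $X\in\Fg_1$ and $Z\in\Fg$,
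\begin{equation}\label{Ad}
\Ad_\psi X=\psi\rt X+(\psi\lt X)\psi^{-1},\qquad[Z,X]=Z\rt X+Z\lt X .
\end{equation}
We fix a basis $X_i$ of $\Fg_1$ and a basis $\zeta^a$ of $\Fg^\vee$, with dual functionals $\chi^i$ and $Z_a$. Every sum over $i$ or $a$ below is finite on each vector.

\nin By \cite{HM2} we have $G=N\rtimes L$ with $N$ pro-unipotent and $L$ pro-reductive, and every reductive subgroup of $G$ lies in such a Levi subgroup $L$. We fix one, with Lie algebra $\Fl$. Taking $L$-invariants is exact on rational modules.

\subsection{AYD modules over Lie-Hopf algebras}

A right module and left comodule $M$ over $\Hc$ is an AYD module if
\[
(m\cdot h)\ns{-1}\ot(m\cdot h)\ns0=S(h\ps3)m\ns{-1}h\ps1\ot m\ns0\cdot h\ps2 .
\]
This condition implies directly that $\vs(m)=m\ns0\cdot m\ns{-1}$ is a map of modules and of comodules. The module is stable if $\vs=\Id$.

\nin By a \emph{monodromy} on a vector space $M$ we mean an $\Fc$-action together with a commuting $\Uc$-coaction. The algebras $\Fc$ and $\Uc^*$ then act on $M$. On the submodule generated by a finite set they act through a quotient $R$ of $C^*\ot\Fc$, for a finite dimensional subcoalgebra $C\subset\Uc$. The canonical element of $C^*\ot C$ and the map $\Fc\to R$ define a point
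\[
g=xy\in A(R),
\]
such that the coaction is $m\mapsto xm$ and the action is $m\cdot f=y(f)m$. These points are compatible as the finite set grows. So any expression $\phi(g)$ that is natural in $R$ acts on $M$, and congruences between such expressions are read in the rings $R$. Let $I$ be the ideal generated by the coefficients of $\log x\in R\ot\Fg_1$. It is nilpotent.

\begin{proposition}\label{dictionary}
An AYD module over $\Hc$ is the same as a vector space with a rational representation $\rho$ of $G$, a representation $\rho$ of $\Fg_1$, and a monodromy $g$, such that
\begin{align}
\rho(a)\,\phi(g)\,\rho(a)^{-1}&=\phi(a^{-1}ga),\label{equiv}\\
\rho(\psi)\rho(X)\rho(\psi)^{-1}&=\rho(\Ad_\psi X)-\psi(\kappa_X).\label{anom}
\end{align}
Here $\phi\in\Fc\cup\Uc^*$, the element $a$ is a point of $G$ or of $G_1$, $\psi$ is a point of $G$, and $X\in\Fg_1$.
\end{proposition}

\begin{proof}
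The projections of $\Hc$ to $\Fc$ and $\Uc$ are coalgebra maps. So an $\Hc$-comodule has a right $G$-action $m\cdot\psi$ and a $\Uc$-coaction $m\mapsto xm$. Evaluating the $\Fc$-factor of $m\ns{-1}\ot m\ns0$ at $\psi$ gives $x(m\cdot\psi)$. We put $\rho(\psi)m=m\cdot\psi^{-1}$ and $\rho(X)m=-m\cdot X$. For points of $G_1$ it is enough to consider $a=1+tX$ with $t^2=0$.

By \cite[Lemmas 3.4, 3.6]{RS3}, a module over $\Hc$ is a pair of actions and a comodule is a pair of coactions, subject to
\[
(m\cdot X)\cdot f=m\cdot(X\rt f)+(m\cdot f)\cdot X,\qquad(xm)\cdot\psi=(\psi\rt x)(m\cdot\psi).
\]
These are \eqref{equiv} for $a=1+tX$, $\phi\in\Fc$, and for $a=\psi$, $\phi\in\Uc^*$.

The AYD condition need only be imposed on generators $h$, and it is equivalent to
\[
S^2(h\ps2)(m\cdot h\ps1)\ns{-1}\ot(m\cdot h\ps1)\ns0=m\ns{-1}h\ps1\ot m\ns0\cdot h\ps2 .
\]
Take $h=f\in\Fc$. Evaluation at $\psi=1$ says that the $\Fc$-action commutes with the $\Uc$-coaction. Granting this, evaluation at any $\psi$ says that
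\[
\big(f(y\psi)m\big)\cdot\psi=f\big((\psi\lt x)y\big)(m\cdot\psi).
\]
As $y(g\psi)=y\psi$ and $y(\psi g)=(\psi\lt x)y$, this is \eqref{equiv} for $a=\psi$, $\phi\in\Fc$.

Take $h=X$ and put $m'=m\cdot\psi$. By \eqref{kappa} and \eqref{Ad}, evaluation at $\psi$ gives
\[
Xx\,m'+x\Big(\big(m\cdot\Ad_\psi X+\psi(\kappa_X)m\big)\cdot\psi\Big)=(xm')\cdot X+x(y\rt X)\,m' .
\]
Applying the counit of $\Uc$ yields \eqref{anom}. Granting \eqref{anom}, the equation reads $[\rho(X),x]=-Xx+x(y\rt X)$. Since $x(a^{-1}ga)=a^{-1}x(y\rt a)$ for $a=1+tX$, this is the remaining case of \eqref{equiv}.
\end{proof}

\noindent By naturality, \eqref{equiv} also holds for the other expressions $\phi(g)$ that we construct below.

\subsection{The logarithm of the monodromy and stability}

\begin{definition}
An AYD module $M$ has \emph{discrete spectrum} if, for every finite dimensional representation of $G$, its character (an element of $\Fc$) acts locally finitely on $M$.
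\end{definition}

\noindent This holds if $\Fc$ acts locally finitely, and in particular if $\dim M<\infty$. It holds for every $M$ if $G$ is pro-unipotent, since the characters are then constant.

\nin Let $\Ec$ be the algebra of functions on $\Zb$ spanned by the $\lambda^np(n)$, where $\lambda\in\Cb^\times$ and $p$ is a polynomial.

\begin{lemma}\label{jordan}
If $M$ has discrete spectrum, there is a unique $\gamma\in A(R\ot\Ec)$ with $\gamma(n)=g^n$ for all $n\in\Zb$.
\end{lemma}

\begin{proof}
Call an operator \emph{algebraic} if every vector is killed by a nonzero complex polynomial in it. The group $A(R)$ acts $R$-linearly on $R\ot\Uc$ and on $R\ot\Fc$ by
\[
a\cdot u=x(a)\big(y(a)\rt u\big),\qquad(a\cdot f)(\psi)=f\big(y(\psi a)\big),
\]
and we have $x(a)=a\cdot1$ and $y(a)(f)=\ve(a\cdot f)$. Modulo $I$, the point $g$ acts as $y$ on these two rational $G$-modules. On each finite dimensional submodule, the coefficients of the characteristic polynomial of $y$ are characters. They are algebraic over $\Cb$ in $R$, so $y$ is algebraic by the Cayley-Hamilton theorem.

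An $R$-linear operator that is algebraic modulo a nilpotent ideal is algebraic. Hence $n\mapsto x(g^n)$ and $n\mapsto y(g^n)(f)$ have coefficients in $\Ec$. They define a group-like element and an algebra map, because this can be tested at each integer.
\end{proof}

\noindent We define $g_s\in A(R)$ and $\theta=\theta_1+\theta_2\in\Fa(R)$ as follows. The points $g_s$ and $1+t\theta$ are the images of $\gamma$ under the algebra maps
\begin{equation}\label{maps}
\lambda^np(n)\mapsto\lambda p(0),\qquad\lambda^np(n)\mapsto p(0)+tp'(0)\quad(t^2=0).
\end{equation}
Here $\theta_1=\sum\theta_1^i\ot X_i$ is the $\Fg_1$-component, and $\theta_2^a=\langle\zeta^a,\theta\rangle$. By uniqueness of $\gamma$, both $g_s$ and $\theta$ are natural in $R$ and equivariant under conjugation of $g$. So $g_s$ commutes with $g$, and therefore $\Ad_{g_s}\theta=\theta$. Since $\gamma(n+n')=\gamma(n)\gamma(n')$, the image of $\gamma$ under $\lambda^np(n)\mapsto\lambda^np(0)$ is $n\mapsto g_s^n$. Thus the coefficients of $g_s^n$ are combinations of pure exponentials $\lambda^n$. If $G$ is pro-unipotent, only $\lambda=1$ occurs and $g_s=1$.

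\nin We introduce the operator
\begin{equation}\label{Omega}
\Omega=\sum_i\rho(X_i)\theta_1^i+\sum_a\theta_2^a\rho(Z_a).
\end{equation}

\begin{proposition}\label{stability}
On an AYD module of discrete spectrum, $\vs$ is invertible and locally finite, and its unipotent part is $e^{-\Omega}$. In particular $\Omega$ is a locally nilpotent endomorphism of the AYD module, and it vanishes if the module is stable. If $g_s=1$, then $\vs=e^{-\Omega}$.
\end{proposition}

\begin{proof}
Write the $\Fc$-coaction as $m\mapsto m^{\langle-1\rangle}\ot m^{\langle0\rangle}$. Let $y'$ and $x'=\sum x'^j\ot u_j$ be expressions in $g$ with values in $G$ and $G_1$, and put
\[
\alpha(y')m=y'(m^{\langle-1\rangle})\,m^{\langle0\rangle},\qquad\beta(x')m=\sum_j(x'^jm)\cdot u_j .
\]
Then $\vs=\beta(x)\alpha(y)$. We apply \eqref{equiv} to the universal points of $G$ and $G_1$, and substitute $y$ and $x$ for them. As $ygy^{-1}=yx=x^{-1}gx$, this gives
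\begin{equation}\label{move}
\alpha(y)\phi(g)=\phi(yx)\alpha(y),\qquad\phi(g)\beta(x)=\beta(x)\phi(yx).
\end{equation}
We claim that for $n\ge0$
\begin{equation}\label{powers}
\vs^n=\beta\big(x(g^n)\big)\,\alpha\big(y(g^n)\big).
\end{equation}
Assume this for $n$, and factor $(yx)^n=x''y''$. The map $\vs$ commutes with $\beta(x(g^n))$, being an endomorphism of the AYD module. So \eqref{move} gives
\[
\vs^{n+1}=\beta\big(x(g^n)\big)\beta(x)\,\alpha(y)\alpha\big(y(g^n)\big)=\beta(xx'')\,\alpha(y''y).
\]
Since $xx''y''y=x(yx)^ny=g^{n+1}$, the claim follows.

By Lemma \ref{jordan} and \eqref{powers}, the sequence $\vs^nm$ is given by an element of $M\ot\Ec$. Hence $\vs$ is invertible and locally finite, and it is locally unipotent if only $\lambda=1$ occurs. Apply the second map of \eqref{maps} to \eqref{powers}. The left side becomes $1+t\log\vs_u$, where $\vs_u$ is the unipotent part. The right side becomes $\beta(1+t\theta_1)\alpha(1+t\theta_2)=1-t\Omega$.
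\end{proof}

\noindent We shall also need cofree modules. For an AYD module $M$, the space $\Hc\ot M$ is an AYD module with coaction $\Delta\ot\Id$ and action
\[
(k\ot m)\cdot h=S(h\ps3)kh\ps1\ot m\cdot h\ps2 .
\]
Composition with $\ve\ot\Id$ identifies AYD maps into $\Hc\ot M$ with $\Hc$-linear maps into $M$. In particular the coaction $M\to\Hc\ot M$ is an AYD map with an $\Hc$-linear retraction.

\begin{lemma}\label{cofree}
If $M$ has discrete spectrum, so does $\Hc\ot M$. As a $\Uc$-comodule, $\Hc\ot M$ is cofree, with coinvariants $\Fc\ot M$.
\end{lemma}

\begin{proof}
A character $f$ is a class function, so $f\ps1S(f\ps3)\ot f\ps2=1\ot f$. Filter $\Hc$ by the degree in $\Uc$. Then $\Fc$ is central in $\gr\Hc$, so $f$ acts on $\gr\Hc\ot M$ through $M$ alone. This proves the first claim. For the second, the composite of $\Delta$ with the projections to $\Uc$ and $\Fc$ is the bijection $fu\mapsto u\pr0\ot fu\pr1$. It is a map of $\Uc$-comodules $\Hc\to\Uc\ot\Fc$ by coassociativity.
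\end{proof}

\section{The perturbed Koszul complex of a Lie-Hopf algebra}

In this section we construct the Lie algebra side of the isomorphism. We first define the two differentials, for modules that need not be stable. We then pass to the fixed part of $g_s$, and finally to the truncated relative complex.

\subsection{The Chevalley-Eilenberg and Koszul differentials}

Let $M$ be an AYD module, and put
\[
\Sigma=\wg(\Fg_1\oplus\Fg^\vee),\qquad W(M)=M\ot\Sigma .
\]
An element of $M\ot\wg^p\Fg_1\ot\wg^q\Fg^\vee$ has \emph{cyclic degree} $p+q$ and \emph{ghost degree} $q-p$. Put $\Fa^\vee=\Fg_1^*\oplus\Fg^\vee$. The Clifford algebra of $\Fa\oplus\Fa^\vee$ acts on $\Sigma$: the operator $c(v)$ is multiplication for $v\in\Fg_1\oplus\Fg^\vee$, and contraction for $v\in\Fg\oplus\Fg_1^*$.

\begin{lemma}\label{unique}
Let $T$ be an operator on $W(M)$ of ghost degree $j\ge0$ with $[T,c(\xi)]=0$ for all $\xi\in\Fa$. If $j>0$, then $T=0$. If $j=0$, then $T=T_0\ot\Id$ for an operator $T_0$ on $M$. The same holds after extending scalars to $R$.
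\end{lemma}

\begin{proof}
An element killed by $c(\Fg)$ lies in $M\ot\wg\Fg_1$, where the ghost degree is at most $0$. So $T$ kills $M\ot1$ if $j>0$, and preserves it if $j=0$. After subtracting $T_0\ot\Id$ we may assume that $T$ kills $M\ot1$. The same remark and induction on $q$ show that $T$ kills $M\ot\wg^q\Fg^\vee$. Since $[T,c(\Fg_1)]=0$, it vanishes.
\end{proof}

\noindent Let $d_1$ be the Chevalley-Eilenberg boundary of $\Fg_1$ with coefficients in $M\ot\wg\Fg^\vee$. Let $d_2$ be the Chevalley-Eilenberg coboundary of $\Fg$ with coefficients in the rational $G$-module $M\ot\wg\Fg_1$. We fix the signs so that their terms containing $\rho$ are $\sum\rho(X_i)c(\chi^i)$ and $\sum\rho(Z_a)c(\zeta^a)$. The operator $d=d_1+d_2$ has ghost degree $1$. The Cartan formulas for $d_1$ and $d_2$ give
\[
\Lc_\xi:=[d,c(\xi)]=\rho(\xi)+\pi(\xi),\qquad\xi\in\Fa,
\]
where, with $\pi_0$ the natural actions of $\Fg_1$ and $\Fg$ by derivations of $\Sigma$,
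\[
\pi(X)=\pi_0(X)+\sum_ac(\zeta^a)c(Z_a\rt X),\qquad
\pi(Z)=\pi_0(Z)+\sum_ic(Z\lt X_i)c(\chi^i).
\]
By \eqref{Ad} we have $[\pi(\xi),c(\eta)]=c([\xi,\eta])$ for $\xi,\eta\in\Fa$.

\nin The Clifford module $\Sigma$ is generated by $1$, subject to the relation that $\Fg\oplus\Fg_1^*$ kills $1$. This subspace is stable under the adjoint and coadjoint actions of $G$, over any $R$. So there is a unique rational action $\pi$ of $G$ on $\Sigma$ with
\[
\pi(\psi)1=1,\qquad\pi(\psi)c(v)\pi(\psi)^{-1}=c(\Ad_\psi v).
\]
It preserves the ghost degree. It differs from the natural action on the exterior algebra by terms that lower the cyclic degree by even amounts. Its derivative is $\pi(Z)$, by Lemma \ref{unique}. We let $G$ act on $W(M)$ by $\rho\ot\pi$.

\begin{proposition}\label{dsquare}
The operator $d$ commutes with $G$, and $d^2=0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{spin}
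\pi(\psi)\pi(X)\pi(\psi)^{-1}=\pi(\Ad_\psi X)+\psi(\kappa_X).
\end{equation}
By Lemma \ref{unique}, $\pi(\psi)\pi(X)\pi(\psi)^{-1}-\pi(\Ad_\psi X)$ is a scalar. No $\pi(\xi)1$ has a constant term, so this scalar is the constant term of $\pi(\psi)\pi(X)1$. With $Y_a=Z_a\rt X$, it equals
\[
\sum_a\langle\Ad_\psi\zeta^a,\psi\rt Y_a\rangle=\sum_a\big\langle\zeta^a,\Ad_\psi^{-1}(\psi\rt Y_a)\big\rangle
=-\sum_a\big\langle\zeta^a,\psi^{-1}(\psi\lt Y_a)\big\rangle .
\]
Here $\psi^{-1}(\psi\lt Y)$ is the point derivation $f\mapsto\psi\big(S(f\ps1)(Y\rt f\ps2)\big)$, and $\sum Y_a\ot\zeta^a$ is the image of $X\pr0\ot X\pr1$ in $\Fg_1\ot\Fg^\vee$. So the scalar is $\psi(\kappa_X)$ by \eqref{kappa}.

The scalars in \eqref{anom} and \eqref{spin} cancel. Therefore $\psi$ conjugates $\Lc_\xi$ into $\Lc_{\Ad_\psi\xi}$ for all $\xi\in\Fa$. It follows that $\psi d\psi^{-1}-d$ has zero bracket with every $c(\xi)$, and it vanishes by Lemma \ref{unique}.

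Differentiating in $\psi$ gives $[\Lc_Z,\Lc_\xi]=\Lc_{[Z,\xi]}$. For $X,X'\in\Fg_1$, the operator $[\pi(X),\pi(X')]-\pi([X,X'])$ is a scalar by Lemma \ref{unique}. It is zero, because $\pi(\Fg_1)$ maps $\Sigma$ into positive cyclic degree. So $\Lc$ is a representation of $\Fa$. Hence $[\Lc_\xi,d]$ has zero bracket with every $c(\eta)$, and it vanishes. Finally $[d^2,c(\xi)]=[d,\Lc_\xi]=0$, so $d^2=0$.
\end{proof}

\noindent From now on $M$ has discrete spectrum. We define
\[
\dK=c(\theta)=\sum_i\theta_1^i\,c(X_i)+\sum_a\theta_2^a\,c(Z_a),\qquad D=d+\dK .
\]

\begin{proposition}\label{Dsquare}
The operator $D$ commutes with $G$, and $D^2=\Omega\ot\Id$.
\end{proposition}

\begin{proof}
The coefficients of $\theta$ commute, so $\dK^2=0$ and $[\dK,c(\xi)]=0$. By \eqref{equiv} we have $\rho(a)\theta\rho(a)^{-1}=\Ad_a^{-1}\theta$. Hence $\dK$ commutes with $G$ and with every $\Lc_\xi$. The Jacobi identity gives $[[d,\dK],c(\xi)]=[\dK,\Lc_\xi]=0$. By Lemma \ref{unique}, $D^2=[d,\dK]$ is determined by its component from $M\ot1$ to $M\ot1$. That component is $d_1c(\theta_1)+c(\theta_2)d_2$, which is \eqref{Omega}.
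\end{proof}

\subsection{The fixed part}

Factor $g_s=e^\nu w$, with $\nu\in R\ot\Fg_1$ and $w\in G(R)$. Let $J$ be the ideal generated by the coefficients of $\nu$. It defines the condition $g_s\in G$, so it is stable under $G$ and contained in $I$. Let $M_k\subset M$ be the subspace killed by $J^{k+1}$.

\nin Modulo $I$, the point $w$ acts on $R\ot\Fg_1$ as the semisimple part of $y$. So $w$ is algebraic on $R\ot\Fg_1$. Let $P$ be the projection onto its generalized eigenspace for the eigenvalue $1$, and put $Q=1-P$. These $R$-linear projections grade $M\ot\wg\Fg_1$ by the number $r$ of factors in the image of $Q$. We define
\[
\Kc(M)=(M_0\ot\wg\Fg_1)_{r=0},\qquad W_{\rm fix}(M)=\Kc(M)\ot\wg\Fg^\vee .
\]
If $g_s=1$, then $\Kc(M)=M\ot\wg\Fg_1$ and $W_{\rm fix}(M)=W(M)$.

\begin{lemma}\label{congruences}
Put $\mu=(1-w)^{-1}Q\nu=\sum\mu^i\ot X_i$.
\begin{enumerate}
\item The $\mu^i$ generate $J$.
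\item $[\mu,\rho(X)]\equiv QX$ and $Q\theta_1\equiv0$ modulo $J$.
\item $P\theta_1+\mu\equiv\Phi\log x$ modulo $I^2$, for a natural automorphism $\Phi$ of $(R/I)\ot\Fg_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication rule of $A$ gives $\log x(g_s^n)\equiv(1+w+\dots+w^{n-1})\nu$ modulo $J^2$. Modulo $J$ we have $w=g_s$, which acts semisimply, so $wP\equiv P$. Hence $P\log x(g_s^n)\equiv nP\nu$ modulo $J^2$. The left side is a combination of pure exponentials in $n$, so $P\nu\equiv0$ modulo $J^2$. As $J$ is nilpotent, this proves 1.

For $a=1+tX$ we have $x(a^{-1}g_sa)=a^{-1}e^\nu(w\rt a)$. So \eqref{equiv} gives $[\nu,\rho(X)]\equiv(1-w)X$ modulo $J$, and the first congruence in 2 follows. The second is the $\Fg_1$-component of $\Ad_{g_s}\theta=\theta$ modulo $J$.

Finally $\log x(g^n)\equiv(1+y+\dots+y^{n-1})\log x$ modulo $I^2$. Applying the two maps \eqref{maps} on each generalized eigenspace of $y$, we obtain 3 with
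\[
\Phi=\frac{\log y}{y-1}\,P+(1-y)^{-1}Q .
\]
The first fraction is a power series in $y-1$ with constant term $1$.
\end{proof}

\begin{lemma}\label{subcomplex}
The subspace $W_{\rm fix}(M)$ is stable under $G$, $c(\Fg)$, $d$ and $\dK$. Moreover $(\Kc(M),c(\theta_1))$ is a complex of rational $G$-modules.
\end{lemma}

\begin{proof}
Stability under $c(\Fg)$ is clear, and stability under $\dK$ follows from $Q\theta_1\equiv0$ modulo $J$. Let $\omega\in M_0\ot\Sigma$. As $M_0$ is $G$-stable, Lemma \ref{congruences} gives
\[
\mu^jd\omega=\sum_i[\mu^j,\rho(X_i)]\,c(\chi^i)\omega=c(\chi^j\circ Q)\,\omega .
\]
These vanish for all $j$ exactly when $\omega$ has $r=0$. Therefore
\[
W_{\rm fix}(M)=\{\omega\in W(M)\mid J\omega=0,\ J\,d\omega=0\},
\]
which is stable under $G$ and $d$ by Proposition \ref{dsquare}. The last claim follows by taking the leading terms in cyclic degree of the $G$-action and of $\dK$.
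\end{proof}

\begin{proposition}\label{koszul}
The functors $\Kc^p$ are exact on AYD modules of discrete spectrum, and $H^0\Kc(M)=M^{{\rm co}\,\Uc}$. The complex $\Kc(\Hc\ot M)$ is a resolution of $\Fc\ot M$.
\end{proposition}

\begin{proof}
We first show that the inclusion
\begin{equation}\label{kashiwara}
(\Kc(M),0)\longrightarrow(M\ot\wg\Fg_1,c(\mu))
\end{equation}
is a quasi-isomorphism. The operator $c(\mu)$ maps $M_k$ to $M_{k-1}$ and raises $r$ by one. So it preserves the exhaustive filtration by $k+r$, whose lowest term is $\Kc(M)$. The associated graded space is $\gr M\ot\wg\Fg_1$, where $\gr_kM=M_k/M_{k-1}$.

On $\gr M$ the operator $\rho(X)$ has degree $1$ and $\mu^j$ has degree $-1$. Put $\mathsf e=\sum\rho(X_i)\mu^i$. It vanishes on $\gr_0M$, and Lemma \ref{congruences} gives $[\mu^j,\mathsf e]=\mu^j$. For $k>0$, an element of $\gr_kM$ killed by all $\mu^j$ is zero. By induction, $\mathsf e=k$ on $\gr_kM$. Therefore
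\[
\Big[\sum_i\rho(X_i)c(\chi^i),\,c(\mu)\Big]=\mathsf e+\sum_ic(QX_i)c(\chi^i)=k+r .
\]
So the graded pieces with $k+r>0$ are acyclic, and \eqref{kashiwara} is a quasi-isomorphism.

Thus $\Kc^p(M)$ has the resolution $(M\ot\wg^{p+r}\Fg_1)_r$, $r\ge0$, whose terms are exact in $M$. Hence $\Kc^p$ is exact. Next, $c(P\theta_1)$ and $c(\mu)$ make $M\ot\wg\Fg_1$ a first quadrant bicomplex, and $P\theta_1=\theta_1$ on $M_0$. So the inclusion
\begin{equation}\label{big}
(\Kc(M),c(\theta_1))\longrightarrow\big(M\ot\wg\Fg_1,\,c(P\theta_1+\mu)\big)
\end{equation}
is a quasi-isomorphism as well.

Suppose now that $M=\Uc\ot M'$ is cofree as a $\Uc$-comodule. Symmetrization identifies the coalgebra $\Uc$ with $\Sym\Fg_1$. The coefficients of $\log x$ then act as partial derivatives, and $I^{k+1}$ kills exactly $\Sym^{\le k}\Fg_1\ot M'$. Filter the right side of \eqref{big} by $k+p$, where $p$ is the exterior degree. By Lemma \ref{congruences} the graded differential is $c(\Phi\log x)$. The automorphism $\wg\Phi$ conjugates it to the polynomial de Rham differential on $\Sym\Fg_1\ot\wg\Fg_1\ot M'$. So $\Kc(M)$ is a resolution of $M'=M^{{\rm co}\,\Uc}$.

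By Lemma \ref{cofree} this applies to $\Hc\ot M$. The formula for $H^0\Kc(M)$ follows from the embedding $M\subset\Hc\ot M$.
\end{proof}

\subsection{The truncated relative complex}

\begin{definition}
Let $W(\Fa,L,M)$ be the space of $L$-invariant elements of $W_{\rm fix}(M)$ that are killed by $c(\Fl)$. Let $W^n(\Fa,L,M)$ consist of those whose components have cyclic degrees $n,n-2,n-4,\dots$. The inclusion $W^{n-2}\subset W^n$ is denoted by $\sS$.
\end{definition}

\noindent By the Cartan formula, $D$ preserves $W(\Fa,L,M)$. The operators $d_2$ and $c(\theta_1)$ raise the cyclic degree by one, while $d_1$ and $c(\theta_2)$ lower it by one. So $D$ maps $W^n$ to $W^{n+1}$. The group $L$ preserves only the filtration by cyclic degree, and this is all that we use. It is the reason why no compatibility between $L$ and $\Fg_1$ is needed.

\nin For a rational $G$-module $E$, let $C^q(\Fg,L,E)=(E\ot\wg^q(\Fg/\Fl)^\vee)^L$ be the relative Chevalley-Eilenberg complex. As $L$-invariants are exact,
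\begin{equation}\label{graded}
W^n/W^{n-2}=\bigoplus_{p+q=n}C^q(\Fg,L,\Kc^p(M)),\qquad\text{with differential }d_2+c(\theta_1).
\end{equation}

\begin{proposition}\label{lie-model}
The terms of the complex \eqref{graded} are exact in $M$, and its $H^0$ is $M^{{\rm co}\,\Hc}$. For $\Hc\ot M$ it has no cohomology in positive degrees.
\end{proposition}

\begin{proof}
The functors $C^q(\Fg,L,-)$ are exact, and $H^0(\Fg,L,E)=E^G$. By Proposition \ref{koszul}, the terms are exact and $H^0=(M^{{\rm co}\,\Uc})^G=M^{{\rm co}\,\Hc}$. By the same proposition, the complex for $\Hc\ot M$ is quasi-isomorphic to $C^\bullet(\Fg,L,\Fc\ot M)$, with $G$ acting on $\Fc$ alone.

This is the $L$-invariant part of the Chevalley-Eilenberg complex of ${\rm Lie}\,N$ with coefficients in a sum of copies of $\mathcal O(N)$. For $\mathcal O(N)$, that complex is the direct limit of the algebraic de Rham complexes of the finite dimensional quotients of $N$. These are affine spaces, so the Poincar\'e lemma finishes the proof.
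\end{proof}

\section{Hopf cyclic cohomology in every degree}

In this section we prove the main theorem. We first show that a cyclic complex is determined by a few homological properties, provided that it is also defined on modules that are not stable. We then apply this to the two complexes at hand and derive the consequences.

\subsection{A comparison theorem}

Let $\Cc$ be the category of AYD modules of discrete spectrum on which $\vs$ is locally unipotent. By Proposition \ref{stability}, $\vs=e^{-\Omega}$ on $\Cc$. For $M\in\Cc$, let $TM$ be the generalized eigenspace of $\vs$ in $\Hc\ot M$ for the eigenvalue $1$. It is a direct summand of $\Hc\ot M$, it lies in $\Cc$, and it contains $M$. For $M'\in\Cc$ we have
\begin{equation}\label{adjoint}
\Hom_\Cc(M',TM)=\Hom_\Hc(M',M).
\end{equation}

\begin{definition}
A \emph{model} is a family of linear functors $\sK^n$ from $\Cc$ to vector spaces, zero for $n<0$, with natural injections $\sS:\sK^{n-2}\to\sK^n$ and natural maps $D:\sK^n\to\sK^{n+1}$, such that
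\[
D\sS=\sS D,\qquad D^2=\sS\,\sK(\Omega).
\]
We require that the complex $\overline\sK=\sK/\sS\sK$ consist of exact functors, that $H^0\overline\sK(M)=M^{{\rm co}\,\Hc}$ naturally in $M$, and that $H^n\overline\sK(TM)=0$ for $n>0$.
\end{definition}

\begin{theorem}\label{comparison}
Let $\sK$ and $\sK'$ be models, and let $M\in\Cc$ be stable. Then the complexes $\sK(M)$ and $\sK'(M)$ are joined by a zigzag of quasi-isomorphisms. The maps are natural in $M$, commute with $\sS$, and remain quasi-isomorphisms modulo $\sS$.
\end{theorem}

\begin{proof}
Put $T^0=TM$, $T^1=T(T^0/M)$, and so on. This gives a resolution $M\to(T^\bullet,\partial_0)$ in $\Cc$ with a natural $\Hc$-linear contraction. By \eqref{adjoint}, the usual comparison of relatively injective resolutions applies. So a chain map $T^\bullet\to T^\bullet$ is null-homotopic if it has negative degree, or if it has degree $0$ and kills $M$. The homotopy is given by a formula in the contraction, so it is natural.

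We construct maps $\partial_k$ in $\Cc$ of degree $1-2k$ such that, for a formal variable $\sS$,
\begin{equation}\label{shamash}
\Big(\sum_{k\ge0}\sS^k\partial_k\Big)^2=-\sS\,\Omega .
\end{equation}
The chain map $\Omega$ kills the stable module $M$. So there is $\partial_1$ with $[\partial_0,\partial_1]=-\Omega$. Let $k\ge2$, and suppose that $\partial_0,\dots,\partial_{k-1}$ satisfy \eqref{shamash} modulo $\sS^k$. The sum $\sum_{i<k}\sS^i\partial_i$ commutes with its own square and with $\Omega$. Hence $\sum_{0<i<k}\partial_i\partial_{k-i}$ commutes with $\partial_0$. It has degree $2-2k<0$, so it equals $-[\partial_0,\partial_k]$ for some $\partial_k$.

Now put $\sK(T^\bullet)^n=\bigoplus_j\sK^{n-j}(T^j)$, with the operator
\[
(-1)^jD+\sum_{k\ge0}\sS^k\,\sK(\partial_k)
\]
on the $j$-th summand. The sum is finite. The cross terms in its square cancel, because $D$ is natural and the $\partial_k$ have odd degree. So the square is $\sS\sK(\Omega)-\sS\sK(\Omega)=0$.

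This complex has two subcomplexes. The first is $\sK(M)\subset\sK(T^0)$; indeed $\partial_0$ kills $M$, and $\partial_k$ kills $T^0$ for $k>0$. The second is
\[
\Gamma=\bigoplus_{j,k\ge0}\sS^k\,(T^j)^{{\rm co}\,\Hc};
\]
indeed $\sK^0=\overline\sK{}^0$ and $\sK^1=\overline\sK{}^1$, so $D$ kills the coinvariants. The differential of $\Gamma$ is $\sum\sS^k\partial_k$, which does not depend on the model.

Modulo $\sS$, the two inclusions are the edge maps of the first quadrant bicomplex $\overline\sK{}^i(T^j)$. Both are quasi-isomorphisms, by the conditions on $\overline\sK$. Thus $\sS$ acts bijectively on the cohomology of their cones. These cones are bounded below, so they are acyclic. We obtain the zigzag
\[
\sK(M)\longrightarrow\sK(T^\bullet)\longleftarrow\Gamma\longrightarrow\sK'(T^\bullet)\longleftarrow\sK'(M).\qedhere
\]
\end{proof}

\subsection{The van Est isomorphism}

For an AYD module $M$, the spaces $C^n(\Hc,M)=M\ot\Hc^{\ot n}$ carry the cofaces, codegeneracies and cyclic operators of \cite{HKRS2}; see also \cite[Section 4.1]{RS3}. These satisfy all the cocyclic identities, except that $\tau^{n+1}=\vs\ot\Id$. On the normalized cochains $\overline C{}^n(\Hc,M)=M\ot(\ker\ve)^{\ot n}$ of this paracocyclic module one has \cite{GJ}
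\begin{equation}\label{para}
b^2=B^2=0,\qquad bB+Bb=1-\vs .
\end{equation}
Put $CC^n(\Hc,M)=\bigoplus_{k\ge0}\overline C{}^{n-2k}(\Hc,M)$, with $\sS$ the inclusion. For stable $M$, the cohomology of $b+B$ on this complex is $HC^\bullet(\Hc,M)$. The quotient by $\sS$ computes the Hochschild cohomology $H^\bullet_{\rm coalg}(\Hc,M)$, and the direct limit along $\sS$ computes $HP^\bullet(\Hc,M)$.

\begin{theorem}\label{main}
Let $\Hc=\Fc\acl U(\Fg_1)$ be any Lie-Hopf algebra, $L$ any Levi subgroup of $G=\Spec\Fc$, and $M$ an SAYD module of discrete spectrum. Then
\[
\big(CC^\bullet(\Hc,M),\,b+B\big)\qquad\text{and}\qquad\big(W^\bullet(\Fa,L,M),\,d+\dK\big)
\]
are joined by a natural zigzag of quasi-isomorphisms commuting with $\sS$. It induces isomorphisms
\begin{align*}
H^n_{\rm coalg}(\Hc,M)&\cong H^n\big(C^\bullet(\Fg,L,\Kc(M)),\,d_2+c(\theta_1)\big),\\
HC^n(\Hc,M)&\cong H^n\big(W^\bullet(\Fa,L,M),\,d+\dK\big),\\
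HP^{\rm even/odd}(\Hc,M)&\cong H^{\rm even/odd}\big(W(\Fa,L,M),\,d+\dK\big)
\end{align*}
for all $n$, compatible with the long exact sequence of Connes.
\end{theorem}

\begin{proof}
By Propositions \ref{Dsquare} and \ref{lie-model}, $W^\bullet(\Fa,L,-)$ is a model. On $CC^\bullet(\Hc,-)$ we take
\[
D=b+\frac{\Omega}{1-e^{-\Omega}}\,B .
\]
The fraction is a power series in the locally nilpotent endomorphism $\Omega$, with constant term $1$. It commutes with $b$ and $B$. By \eqref{para} and $\vs=e^{-\Omega}$, we have $D^2=\sS\Omega$.

The quotient by $\sS$ is the normalized cobar complex of the comodule $M$. Its terms are exact in $M$, its $H^0$ is $M^{{\rm co}\,\Hc}$, and it has no higher cohomology on summands of cofree comodules. So this is a model too. For stable $M$ we have $\Omega=0$ and $D=b+B$. Theorem \ref{comparison} now gives the zigzag. The three isomorphisms follow from it, from \eqref{graded}, and from passing to the limit along $\sS$.
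\end{proof}

\begin{corollary}\label{cor-unip}
If $G$ is pro-unipotent, then for every SAYD module $M$ the Hopf cyclic theory is that of the mixed complex
\[
\big(M\ot\wg\Fg_1\ot\wg\Fg^\vee,\ \ d_2+c(\theta_1),\ \ d_1+c(\theta_2)\big),
\]
graded by cyclic degree. This applies to the Connes-Moscovici Hopf algebras $\Hc_n^{\rm cop}$, for which $\Fa$ is the Lie algebra of formal vector fields on $\Cb^n$.
\end{corollary}

\begin{proof}
Every $M$ has discrete spectrum, $L=1$, and $g_s=1$. The bicrossed product structure of $\Hc_n^{\rm cop}$ is given in \cite{MR1}.
\end{proof}

\begin{corollary}\label{cor-range}
If $e=\dim\Fg_1+\dim N$ is finite, then $HC^n(\Hc,M)\to HP^n(\Hc,M)$ is bijective for all $n\ge e$ and all SAYD modules of discrete spectrum.
\end{corollary}

\begin{proof}
The cyclic degree is at most $e$ on $W(\Fa,L,M)$. So $W^n=W^{n+2}$ for $n\ge e-1$.
\end{proof}

\subsection{Hopf algebras of representative functions}

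We now assume that $\ell=\dim\Fg_1$ is finite, and rewrite the complex in terms of Lie algebra cochains. The element $\varpi=X_1\wg\dots\wg X_\ell$ spans the part of $\Sigma$ killed by $c(\Fa)$. We have
\[
\pi(X)\varpi=\delta(X)\varpi,\qquad\pi(\psi)\varpi=\psi(\sigma)\varpi,
\]
where $\delta$ is the trace of the adjoint representation of $\Fg_1$, and $\sigma\in\Fc$ is the determinant of the action of $G$ on $\Fg_1$. This is the canonical modular pair of \cite{RS1}.

\nin By \eqref{spin}, condition \eqref{anom} says exactly that $V=M\ot\varpi$ is a module over the pair $(\Fa,G)$. So the AYD modules are the twists $M={}^\sigma V_\delta$ of the $(\Fa,G)$-modules $V$ with a monodromy satisfying \eqref{equiv}. The twist multiplies the right action of $\psi$ by $\psi(\sigma)$, and adds $\delta(X)$ to the right action of $X$.

\nin Applying $c(\Fa^\vee)$ to $V$ identifies $W(M)$ with $\wg\Fa^\vee\ot V$, and $c(\xi)$ becomes contraction with $\xi$. By Lemma \ref{unique}, $\Lc_\xi$ becomes the Lie derivative and $d$ becomes $\dCE$. The operator $\dK$ is the Koszul differential of \cite{RS2}. Computing $D^2$ on $V$ shows that $\Omega=0$ is the unimodular stability condition of \cite{RS2}. An $m$-form with $p$ factors from $\Fg_1^*$ has cyclic degree
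\begin{equation}\label{degree}
m+\ell-2p .
\end{equation}

\nin For a matched pair $(\Fg_1,\Fg_2)$, let $F^pC^m$ denote the $m$-cochains of $\Fg_1\bowtie\Fg_2$ that vanish whenever $m-p+1$ of their arguments lie in $\Fg_2$. Thus $F^pC^m=C^m$ for $p\le0$.

\begin{corollary}\label{cor-rep}
Let $(\Fg_1,\Fg_2)$ be a matched pair of finite dimensional Lie algebras, and $\Fh$ any Levi subalgebra of $\Fg_2$. Let $V$ be an AYD module over $\Fa_0=\Fg_1\bowtie\Fg_2$, with locally conilpotent coaction and locally finite action of $\Fg_2$. Then ${}^\sigma V_\delta$ is an AYD module over $R(\Fg_2)\acl U(\Fg_1)$. It is stable if and only if $V$ is unimodular stable. In that case \eqref{new} holds for every $n$, compatibly with $\sS$.
\end{corollary}

\begin{proof}
Take $\Fc=R(\Fg_2)$. The rational $G$-modules are the locally finite $\Fg_2$-modules, and $\Fa_0\subset\Fa$. The coaction of $V$ is an element $\theta$ of $\Fa_0$ with commuting, locally nilpotent coefficients. The AYD condition over $\Fa_0$ says that $\theta$ is equivariant.

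Factor $g=e^\theta=xy$. This is a monodromy on $V$ with $g^n=e^{n\theta}$. So it has $g_s=1$ and logarithm $\theta$. Condition \eqref{equiv}, and the compatibility of the actions of $G$ and $\Fg_1$, hold at the points of $\exp(\Nil(R)\ot\Fg_2)$. They then hold on $G$, because $\Fc\subset U(\Fg_2)^*$. Hence ${}^\sigma V_\delta$ is an AYD module of discrete spectrum. The statement on stability follows from Proposition \ref{stability}.

Choose $L$ containing the image of the simply connected group of $\Fh$. Restrict cochains from $(\Fa,L)$ to $(\Fa_0,\Fh)$. This commutes with $\dCE$, and with $\dK$ because $\theta$ takes values in $\Fa_0$. By \eqref{degree}, it maps $W^\bullet(\Fa,L,{}^\sigma V_\delta)$ to the complex in \eqref{new}. Modulo $\sS$ it is the restriction
\[
C^\bullet(\Fg,L,E)\longrightarrow C^\bullet(\Fg_2,\Fh,E),
\]
applied to the terms $E$ of the complex $\Kc$. Here we use that $\Fh$-invariants are exact on locally finite modules.

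Both sides consist of exact functors of $E$ and have $H^0=E^G$. Both have no higher cohomology for $E=\Fc$. For the left side this was shown in Proposition \ref{lie-model}. For the right side it is the van Est theorem $H^\bullet_{\rm coalg}(R(\Fg_2),E)\cong H^\bullet(\Fg_2,\Fh,E)$ for representative functions \cite{HM1,RS1}. By dimension shifting, restriction is a quasi-isomorphism modulo $\sS$. It is therefore a quasi-isomorphism, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The coactions of $U(\Fg_1)$ and $U(\Fg_2)$ used here are the two factors of the $U(\Fa_0)$-coaction $e^\theta$. They differ in general from $e^{\theta_1}$ and $e^{\theta_2}$, with which they are identified in \cite[Section 2]{RS3}. This is why we proved Proposition \ref{dictionary} directly. The two recipes agree when all products of two coefficients of $\theta$ vanish, as in the example of \cite{RS3}.
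\end{remark}

\subsection{Coefficients whose spectrum is not discrete}

The following reduction applies whenever $G$ is a closed subgroup of an affine algebraic group with Lie algebra $\Fa$.

\begin{proposition}\label{cousin}
Suppose that $A$ has a finite dimensional representation $E$ which is faithful on $G$. Let $M$ be any SAYD module. Then there are a polynomial algebra $\Zc$, SAYD modules $M^i_\Fp$ for the primes $\Fp$ of $\Zc$, and convergent spectral sequences
\[
HC^j(\Hc,M^i_\Fp)\Longrightarrow H^{i+j}(\Fp),\qquad
\bigoplus_{{\rm ht}\,\Fp=p}H^{p+q}(\Fp)\Longrightarrow HC^{p+q}(\Hc,M).
\]
The residue field $\Kb$ of $\Fp$ acts on $M^i_\Fp$, and Theorem \ref{main} computes $\overline\Kb\ot_\Kb HC^j(\Hc,M^i_\Fp)$.
\end{proposition}

\begin{proof}
Let the variables of $\Zc$ act as the coefficients of the characteristic polynomial of $g$ on $E\oplus E^*$. By \eqref{equiv} they are endomorphisms of the AYD module $M$. So $CC^\bullet(\Hc,M)$ is a complex of $\Zc$-modules. Let $M^i_\Fp$ and $H^n(\Fp)$ be the local cohomology at $\Fp$ of the localizations of $M$ and of this complex.

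The \v Cech complex computing $M^i_\Fp$ consists of localizations of $M$, which are SAYD modules. Hence $M^i_\Fp$ is an SAYD module, and applying $CC^\bullet$ to the \v Cech complex gives the first spectral sequence. The second is the spectral sequence of the filtration by codimension of supports \cite[Chapter IV]{H}.

The completion of $\Zc_\Fp$ acts on $M^i_\Fp$, and it contains a copy of $\Kb$ over $\Cb$. On $\overline\Kb\ot_\Kb M^i_\Fp$, the variables of $\Zc$ act as scalars plus locally nilpotent operators. So at all points of $\Spec R$, the eigenvalues of $y$ on $E\oplus E^*$ lie in one finite subset of $\overline\Kb$. Every finite dimensional representation of $G$ is a subquotient of a sum of tensor powers of $E\oplus E^*$. Thus each character takes finitely many values, and the module has discrete spectrum over $\overline\Kb\ot\Hc$. As the field $\overline\Kb$ is isomorphic to $\Cb$, Theorem \ref{main} applies.
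\end{proof}

\section{Illustration}

In this section we first compute all the cohomology groups of the four dimensional SAYD module of \cite{RS3}. We then show that the passage to the fixed part cannot be left out of Theorem \ref{main}.

\subsection{The Schwarzian Hopf algebra}

Let $\Fa=sl_2$, with $[Y,X]=X$, $[Z,X]=Y$ and $[Z,Y]=Z$. Take $\Fg_1=\langle X,Y\rangle$, and let $G$ be the additive group with Lie algebra $\Cb Z$. Then $\Hc=\Hc_{\rm 1S}^{\rm cop}$ and $L=1$. Let $V=\Cb\oplus\Fa^*$ be the truncated polynomial algebra, with basis $1,R^X,R^Y,R^Z$ and the Koszul coaction. The module of \cite[Section 5]{RS3} is $M=V_\delta$.

\begin{proposition}
The groups $H^n_{\rm coalg}(\Hc,M)$ have dimensions $1,3,4,2$ for $n=0,1,2,3$, and vanish for $n>3$. The groups $HC^n(\Hc,M)$ have dimensions $1,2,3$ for $n=0,1,2$, and dimension $1$ for $n\ge3$. The odd periodic class first appears in degree $1$, and the even one in degree $2$.
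\end{proposition}

\begin{proof}
We grade by the eigenvalues of $\Lc_Y$, called weights. The elements $1,R^X,R^Y,R^Z$ of $M$ have weights $-1,-2,-1,0$. The elements $X$, $Y$ and the dual of $Z$ have weights $1,0,1$. Here $\theta_1=R^X\ot X+R^Y\ot Y$, so
\[
H^0\Kc=\Fa^*,\qquad H^1\Kc=(\Fa^*\ot\Fg_1)/\Cb\theta_1,\qquad H^2\Kc=\langle1,R^Z\rangle\ot X\wg Y .
\]
The operator $Z$ lowers weights by one. Write $[a,b]$ for a Jordan block with weights from $a$ to $b$. The space $\Fa^*\ot\Fg_1$ has the blocks $[-2,1]$ and $[-1,0]$, and $\theta_1$ spans the bottom of the second. So the blocks of $H^0\Kc$, $H^1\Kc$ and $H^2\Kc$ are, respectively,
\[
[-2,0];\qquad[-2,1],\ [0,0];\qquad[0,0],\ [1,1].
\]
As $\dim\Fg=1$, a block $[a,b]$ of $H^p\Kc$ gives one Hochschild class of degree $p$ and weight $a$, and one of degree $p+1$ and weight $b+1$. This is the first row of the following table of weights.
\[
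\begin{array}{c|ccccc}
n&0&1&2&3&\ge4\\ \hline
H^n_{\rm coalg}&\{-2\}&\{-2,0,1\}&\{0,1,1,2\}&\{1,2\}&\emptyset\\
HC^n&\{-2\}&\{0,1\}&\{0,1,2\}&\{0\}&\{0\}
\end{array}
\]
We have $\Lc_Y=[D,c(Y)]$, and $c(Y)$ maps $W^n$ to $W^{n+1}$. So $\sS$ vanishes on cohomology in nonzero weight, where therefore $H^n_{\rm coalg}\cong HC^n\oplus HC^{n-1}$. Next, $H^\bullet(sl_2,\Fa^*)=0$, so $HP\cong H^\bullet(sl_2)$ has dimension two. It lies in weight zero. Hence both Hochschild classes of weight zero survive, and we obtain the second row.
\end{proof}

\noindent Thus the degrees $1$ and $2$ of the cocycles $c^{\rm odd}$ and $c^{\rm even}$ of \cite{RS3} are optimal. Also, $e=3$ in this example and $HC^2\to HP^{\rm even}$ is not injective. So the range in Corollary \ref{cor-range} is sharp.

\subsection{The need for the fixed part}\label{ss-counter}

Let $\Fc=\Cb[z,z^{-1}]$ and $\Fg_1=\Cb X$, with trivial action and coaction $X\mapsto X\ot z$. Then $\Hc$ is commutative and $L=G$. The element $v=Xz^{-1}$ satisfies $\Delta v=z^{-1}\ot v+v\ot1$. Put
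\[
M=z^2\,\Cb[v]\subset\Hc,
\]
with coaction $\Delta$. Let $z$ act by $-1$, and $X$ by multiplication by $-2v$. This is the action $k\cdot h=S(h\ps3)kh\ps1\,\eta(h\ps2)$ for the algebra map $\eta:\Hc\to\Cb$ with $\eta(z)=-1$ and $\eta(X)=0$. So $M$ is an AYD module of discrete spectrum. It is stable, because $\vs(k)=k\ps1\eta(k\ps2)=k$ on $M$.

\nin As a comodule, $M$ is a direct summand of $\Hc$ without coinvariants. Hence
\[
HC^n(\Hc,M)=0\qquad\text{for all }n.
\]
On the other hand, $G$ acts with weight $j-2$ on $z^2v^j$ and with weight $1$ on $X$. So the $L$-invariant elements of $W(M)$ killed by $c(\Fl)$ are spanned by $z^2v^2$ in cyclic degree $0$ and $z^2v\ot X$ in cyclic degree $1$. We have
\[
d(z^2v\ot X)=2z^2v^2 .
\]
Let $d'$ be any operator of ghost degree $-1$ on this space with $(d+d')^2=0$. Then $d'=0$, and the truncated complex has $H^0=\Cb$. So no choice of Koszul term makes the full relative complex compute $HC^0(\Hc,M)$. The fixed part gives the right answer: here $g=g_s$, $M_0=\Cb z^2$ and $P=0$, so $W(\Fa,L,M)=0$. The two-term complex is acyclic as a periodic complex, so the difference cannot be seen in $HP$.

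\end{document}
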